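\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{formula}{Formula}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\qed}{\hfill{\bf q.e.d.}\medskip}
\newcommand{\E}{\mathbb E}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cJ}{\mathcal J}

\title{Random Causal Sets, Empty Intervals, and the\\ Benincasa--Dowker Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Benincasa--Dowker conjecture says that a signed count of the nearly empty causal intervals in a Poisson sample of a spacetime converges in mean to the Einstein--Hilbert action, plus a term from the joint where the past and future boundaries meet. We study it by the method of Leibon's probabilistic proof of the Gauss--Bonnet theorem, with empty intervals in place of empty disks. We prove the formula in every dimension for causal diamonds and for regions between spacelike Cauchy hypersurfaces, provided they contain no null cut points. In dimension at most four, the second kind of region need only be free of null conjugate points. In every dimension above four we disprove the conjecture, by a real analytic example without null conjugate points.
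\end{abstract}

\section{Introduction}

Counting configurations in a random set of points can measure curvature. A model for this is Leibon's proof of the Gauss--Bonnet theorem \cite{Le}. Three points of a Poisson sample of a surface span a Delaunay face when their disk is empty, so the expected number of faces is an integral of $e^{-\rho\cdot\mathrm{area}}$, where $\rho$ is the density. As $\rho$ grows, the leading term of this integral cancels against the number of vertices, and the total curvature remains.

Causal set theory rests on a Lorentzian version of this computation. One samples a spacetime, keeps only the causal order of the points, and counts the pairs whose causal interval is empty or nearly so. Benincasa and Dowker \cite{BD} proposed a combination of these counts as the action for discrete gravity. They conjectured that its mean tends to the Einstein--Hilbert action, with a correction in codimension two; see \cite{Do} for the statement. Informally, our results are these.

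\begin{result}
The conjectured formula holds in every dimension as long as light rays have no cut points. In dimensions two, three and four, for regions with spacelike boundary, it holds as long as light rays have no conjugate points. In dimension two the last condition is automatic.
\end{result}

\begin{result}
The conjecture is false in every dimension $d\ge5$, even for real analytic spacetimes whose light rays have no conjugate points. For $d\geq 6$ the mean action can tend to infinity.
\end{result}

We do not decide what happens in dimensions three and four when light rays have conjugate points; section \ref{caustics} comments on this. Precise statements are in section \ref{action} and the plan of the proof is in section \ref{plan}.

\subsection{The Action of a Random Causal Set}\label{action}

Let $(X,g)$ be a smooth globally hyperbolic spacetime of dimension $d\ge2$ and signature $(-,+,\dots,+)$. Write $R$ for its scalar curvature and $\Box=\nabla^a\nabla_a$. We consider two kinds of compact region $M=\cF\cap\cP$, each with its {\bf joint} $\cJ=\partial\cF\cap\partial\cP$.
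\begin{itemize}
\item A {\bf lens} has $\cF=J^+(\Sigma^-)$ and $\cP=J^-(\Sigma^+)$, where $\Sigma^\pm$ are smooth spacelike Cauchy hypersurfaces, transverse where they meet. The joint may be empty. On it, $\theta>0$ denotes the hyperbolic angle between the two normals.
\item A {\bf diamond} has $\cF=J^+(o_-)$ and $\cP=J^-(o_+)$ with $o_+\in I^+(o_-)$. Here we put $\coth\theta=1$.
\end{itemize}
Both kinds are causally convex. For $y\in J^+(x)$ let $V(x,y)$ be the volume of the interval $J^+(x)\cap J^-(y)$, and let $\zeta$ be the volume of an interval of unit proper time in Minkowski space.

Put $n=\lfloor d/2\rfloor+1$ and define $K$ and the numbers $C_i$ by
\[
K(\xi)=\prod_{j=1}^n\Bigl(1+\frac d{2j}\,\xi\frac{\partial}{\partial\xi}\Bigr)e^{-\xi}
=e^{-\xi}\sum_{i=1}^{n+1}C_i\frac{\xi^{i-1}}{(i-1)!}.
\]
Put $\beta=1/c_1$ and $\alpha=-c_0/c_1$, where
\[
c_0=\frac{\pi^{d/2-1}\,\Gamma(n+1-\frac d2)}{d\,n!\,\zeta},\qquad
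c_1=\frac{\pi^{d/2-1}\,\Gamma(1+\frac2d)\,\Gamma(n-\frac d2)}{4d\,n!\,\zeta^{1+2/d}} .
\]
Take a Poisson sample of $M$ with density $\rho$. Let $N_0$ be its number of points. For $i\geq1$ let $N_i$ be the number of causally related pairs with exactly $i-1$ other points in their interval. The {\bf action} is
\[
S=-\rho^{2/d-1}\Bigl(\alpha N_0+\beta\sum_{i=1}^{n+1}C_iN_i\Bigr).
\]
This is the action of \cite{BD,DG,Gl} in Planck units. For $d=2$ it is $2(N_0-2N_1+4N_2-2N_3)$, and for $d=4$ it is $\frac4{\sqrt{6\rho}}(N_0-N_1+9N_2-16N_3+8N_4)$.

An interval of volume $V$ contains $k$ points with probability $e^{-\rho V}(\rho V)^k/k!$. The Mecke formula \cite{LP} therefore gives the usual expression for the mean.

\begin{formula}\label{mecke}
\[
\E_\rho(S)=-\rho^{2/d}\bigl(\alpha\,\vol(M)+\beta\rho\,I_\rho\bigr),\qquad
I_\rho=\iint_{x,y\in M,\ y\in J^+(x)}K(\rho V(x,y))\,dx\,dy .
\]
\end{formula}

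The conjecture is that
\begin{equation}\label{BD}
\lim_{\rho\to\infty}\E_\rho(S)=\frac12\int_MR+\int_{\cJ}\coth\theta .
\end{equation}
In \cite{Do} the last term is the volume of the joint. The factor $\coth\theta$ for spacelike boundaries was proposed by Dowker, Liu and Lloyd-Jones \cite{DLL}. The two versions agree for diamonds and when $\cJ$ is empty.

\begin{definition}
Call $M$ {\bf unfocused} if no null geodesic segment in $M$ contains two conjugate points. Call it {\bf simple} if, in addition, no two points of $M$ are joined by two null geodesics.
\end{definition}

Small diamonds are simple, and so are thin slabs around a compact spacelike Cauchy hypersurface. No smallness is assumed below.

\begin{theorem}\label{main}
Equation (\ref{BD}) holds
\begin{enumerate}
\item for every simple lens and every simple diamond, in all dimensions;
\item for every unfocused lens if $d\le4$, and hence for every lens if $d=2$.
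\end{enumerate}
\end{theorem}

In fact we prove (\ref{BD}) for every unfocused lens that satisfies a general position condition, definition \ref{genpos}. The condition is automatic in the cases listed. In higher dimensions it cannot be dropped.

\begin{theorem}\label{counter}
Let $d\ge5$ and $0<\epsilon<1/2$. In $\mathbb R\times\mathbb{RP}^{d-1}$, with the metric $-dt^2$ plus the round metric of curvature one, let
\[
M=\{(t,[y]) : 0\le t\le \pi/2+\epsilon y_1^2\},\qquad y\in S^{d-1}\subset\mathbb R^d .
\]
Then $M$ is an unfocused lens with empty joint, and for some $C>0$
\[
\E_\rho(S)=\frac12\int_MR+(C+o(1))\,\rho^{1-5/d}.
\]
\end{theorem}

The earlier evidence for (\ref{BD}) consists of special geometries and expansions in small curvature. Flat two-dimensional regions were studied in \cite{BDS}, flat diamonds of all dimensions in \cite{BDJS}, and flat regions with other joints in \cite{DLL}. Dowker \cite{Do} and Machet and Wang \cite{MW} treated curved examples and small diamonds to first order in the curvature.

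More is known about the associated operator on test functions, which goes back to Sorkin \cite{So}. Its flat limit and its local curvature term are computed in \cite{BD,DG,ASS}. Belenchia, Benincasa and Dowker \cite{BBD} obtained the limit $\Box-R/2$ in four dimensions, including the contribution from along the light cone, in the absence of caustics. These results do not give (\ref{BD}), since the action applies the operator to the discontinuous function $1_M$ and then integrates up to the boundary. To our knowledge, (\ref{BD}) had not been proved for a general curved region, and no counterexample with smooth spacelike boundary and empty joint was known.

\subsection{From Empty Disks to Empty Intervals}\label{plan}

Leibon evaluates his integral in coordinates where the size of the empty disk is one of the variables. He can discard all disks above a fixed radius, because large disks are almost never empty. We follow the first step, but the second is not available. Points far apart along a light ray bound an interval of tiny volume, and such pairs outnumber the nearby ones.

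In section \ref{volume} we show that $V^{2/d}$ is smooth up to the light cone, so that it can serve as a coordinate even for distant pairs. In section \ref{near} we treat nearby pairs by fixing their separation vector and integrating over position first, a device used for flat regions in \cite{DLL}. The resulting function of the separation is smooth to the order we need, and its d'Alembertian at the origin gives both terms of (\ref{BD}).

In section \ref{far} we show that distant pairs contribute only integer powers of $h=\rho^{-2/d}$, which $K$ is designed to cancel. This must be checked up to order $h^{d/2+1}$. It can always be checked up to order $h^3$, because any three of the hypersurfaces involved are transverse. Four of them need not be, and in section \ref{proj} this produces a term of order $h^{7/2}$.

\section{The Volume of an Interval}\label{volume}

\subsection{Some Causal Reminders and Notation}

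We use the following standard facts; see \cite[chapters 3 and 9]{BEE} and \cite[lemma 5.33]{ON}.
\begin{itemize}
\item Causal curves whose endpoints converge have a subsequence converging to a causal curve.
\item A causal curve from $x$ to a point outside $I^+(x)$ is a null geodesic.
\item A null geodesic from $x$ stays outside $I^+(x)$ up to its cut point. The cut point is conjugate to $x$ or is reached from $x$ by a second null geodesic.
\item If $\exp_x$ is a diffeomorphism on a star-shaped set, a future causal curve that starts at $x$ and stays in the image of that set lies in the image of the future cone.
\end{itemize}
For a vector $\xi$ put $\sigma(\xi)=-g(\xi,\xi)$. Given a branch of $\exp_x^{-1}$, put $\sigma(x,y)=\sigma(\exp_x^{-1}y)$. If $\gamma:[0,1]\to X$ is the corresponding geodesic, then
\begin{equation}\label{dsigma}
d\sigma=2\bigl(\gamma'(0)^\flat,\,-\gamma'(1)^\flat\bigr).
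\end{equation}
A {\bf null pair} is a pair $x\ne y$ with $y\in J^+(x)\setminus I^+(x)$. We write $H$ for the Heaviside function.

We also need the expansion of Myrheim \cite{My} and Gibbons and Solodukhin \cite{GS}. For $\xi\in T_xX$ tending to zero in a fixed timelike direction,
\begin{equation}\label{GS}
V(x,\exp_x\xi)=\zeta\,\bigl[\sigma(\xi)\bigl(1+Q(\xi)+O(|\xi|^3)\bigr)\bigr]^{d/2},
\end{equation}
where
\[
Q(\xi)=\frac{1}{12(d+1)}\Bigl(\Ric(\xi,\xi)+\frac{R\,g(\xi,\xi)}{d+2}\Bigr).
\]
Note that $\mathrm{tr}\,Q=R/(6(d+2))$.

\subsection{Thin Intervals}

\begin{lemma}[The Thin Interval Lemma]\label{thin}
Let $(x_0,y_0)$ be a null pair, and suppose no null geodesic joining them contains conjugate points. Then there are finitely many such geodesics $\gamma_1,\dots,\gamma_k$. Let $\sigma_i$ be the branch of $\sigma$ along $\gamma_i$. Near $(x_0,y_0)$ we have $y\in J^+(x)$ exactly when some $\sigma_i\ge0$, and in that case
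\[
V=\sum_{i=1}^k(w_i)_+^{d/2}-O\bigl((\max_i\sigma_i)^d\bigr),\qquad w_i=u_i\sigma_i ,
\]
with $u_i$ smooth and positive. The error term vanishes unless at least two of the $\sigma_i$ are positive. If $k=1$ and the metric depends smoothly on parameters, so does $u_1$.
\end{lemma}

\pf The geodesics form a compact set, which is discrete because the endpoints are not conjugate. They meet only at their endpoints, since a broken null curve would put $y_0$ in $I^+(x_0)$.

For $(x,y)$ near $(x_0,y_0)$, let $\Omega_i$ be the set of $z$ near $\gamma_i$ for which $\exp_x^{-1}z$ is future causal and $\exp_y^{-1}z$ is past causal. Here we use the branches along $\gamma_i$. Every causal curve from $x$ to $y$ is close to one of the $\gamma_i$. Hence the interval is $\bigcup_i\Omega_i$, and $\Omega_i$ is nonempty exactly when $\sigma_i\ge0$. As $(x,y)\to(x_0,y_0)$, the set $\Omega_i$ lies in smaller and smaller neighborhoods of $\gamma_i$.

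\medskip\noindent{\it One geodesic.} Fix $i$ and drop it from the notation. Take a smooth function $\chi$ with values in $[0,1]$, equal to $1$ near the first third of $\gamma$ and to $0$ near the last third. We show that $\int_\Omega\chi$ is $\sigma_+^{d/2}$ times a smooth positive function. The same argument, with time reversed, applies to $\int_\Omega(1-\chi)$.

Choose normal coordinates $(t,a,p)\in\mathbb R\times\mathbb R\times\mathbb R^{d-2}$ at $x$, depending smoothly on $x$, in which $\sigma(x,\cdot)=2ta-|p|^2$. Arrange that for $x=x_0$ the geodesic $\gamma$ is the segment $0\le t\le1$ of the $t$-axis. By (\ref{dsigma}) and Gauss's lemma, the differential of $\sigma(\cdot,y_0)$ along $\gamma$ is $-2(1-t)\,da$. So on the support of $\chi$, and up to a null set, $\Omega$ is given by
\[
t>0,\qquad \frac{|p|^2}{2t}\le a\le b(t,p).
\]
The function $b$ is smooth in $(t,p,x,y)$, including at $t=0$. At the base pair $(x_0,y_0)$, both $b$ and $\partial_pb$ vanish on the axis.

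Substitute $t=\tau^2$ and $p=\tau v$, and integrate in $a$. This gives
\[
\int_\Omega\chi=\int_{\tau\geq0}\tau^{d-1}\int\Phi_+\,W\,dv\,d\tau,\qquad
\Phi=b(\tau^2,\tau v)-\tfrac12|v|^2 ,
\]
with $W\ge0$ smooth, and positive where $\chi=1$.

Only small $v$ contribute. For $\tau$ bounded away from zero this is because $\Omega$ is close to $\gamma$. For small $\tau$ it is because $|v|^2\le2b$ on $\Omega$, and $b$ is small there.

At the base pair, $\Phi$ has a critical point at $v=0$ with value $0$ and Hessian $\tau^2b_{pp}-\mathrm{Id}$. We claim this Hessian is negative definite. For $\tau=0$ that is clear. For $\tau>0$ it is negative semidefinite, since $\Omega=\gamma$. Up to a positive factor and a sign, it is the difference of the null second fundamental forms at $\gamma(\tau^2)$ of the light cones of $x_0$ and $y_0$. A vector in its kernel would give two Jacobi fields, one vanishing at each end, with the same value and derivative modulo $\gamma'$. The endpoints would then be conjugate.

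The Morse lemma with parameters $(\tau,x,y)$ now gives a coordinate $v'$ in which $\Phi=\mu-|v'|^2$, with $\mu(\tau,x,y)$ smooth. The spherical average of a smooth function of $v'$ is a smooth function of $|v'|^2$. So the inner integral is $\mu_+^{d/2}$ times a smooth function, which is nonnegative, and positive for small $\tau$. (If $d=2$ there is no variable $v$, and $\mu=\Phi$.)

For $\tau>0$ we have $\mu\ge0$ exactly when $\Omega$ meets the slice $t=\tau^2$, that is, exactly when $\sigma(x,y)\ge0$. The same equivalence holds for $\tau=0$, where $\mu=b(0,0)$. Both $\mu$ and $\sigma$ have positive derivative as $y$ moves in a future timelike direction. Hence $\mu/\sigma$ is smooth and positive. Integrating in $\tau$ proves that $\vol(\Omega)=(u\sigma)_+^{d/2}$ with $u$ smooth and positive. Every step allows additional smooth parameters.

\medskip\noindent{\it Overlaps.} For $i\ne j$, a point $z\in\Omega_i\cap\Omega_j$ is close to $x$ or to $y$. Suppose $z=\exp_x\xi$ with $\xi$ small and future causal. The vector $\gamma_i'(0)+\gamma_j'(0)$ is future timelike, so (\ref{dsigma}) gives a constant $c>0$ with
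\[
0\le\sigma_i(z,y)+\sigma_j(z,y)\le\sigma_i(x,y)+\sigma_j(x,y)-c|\xi| .
\]
The same holds near $y$. So $\Omega_i\cap\Omega_j$ has volume $O((\sigma_i+\sigma_j)^d)$, and has volume zero unless $\sigma_i$ and $\sigma_j$ are both positive.
\qed

\subsection{Short Intervals}

Use a local orthonormal frame to identify tangent spaces with Minkowski space, and let $|\xi|$ be the Euclidean norm in that frame. Call a function on the closed future cone {\bf polar smooth} if it is smooth in $r=|\xi|\ge0$, in $\omega=\xi/|\xi|$, and in any parameters.

\begin{lemma}[The Short Interval Lemma]\label{short}
For small future causal $\xi\in T_xX$,
\[
V(x,\exp_x\xi)=\zeta\,\bigl(u\,\sigma(\xi)\bigr)^{d/2},\qquad u=1+Q(\xi)+|\xi|^3B,
\]
with $B$ polar smooth in $(x,\xi)$.
\end{lemma}

\pf Pull $g$ back by $\omega\mapsto\exp_x(r\omega)$ and divide by $r^2$. The resulting metric depends smoothly on $(x,r)$ and is the Minkowski metric at $r=0$. The quantity $r^{-d}V(x,\exp_xr\omega)$ is the volume of the interval from $0$ to $\omega$ in this metric.

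For timelike $\omega$ the two light cones meet transversally, so this volume is smooth and positive. Near null $\omega$, lemma \ref{thin} shows that it is $\sigma(\omega)^{d/2}$ times a smooth positive function. Hence $u$ is polar smooth. Its Taylor coefficients in $r$ up to order two are given by (\ref{GS}) for timelike $\omega$, and by continuity for null $\omega$.
\qed

\section{The Expected Action}

Put $h=\rho^{-2/d}$ and $\kappa(t)=K(t^{d/2})$, so that $K(\rho V)=\kappa(V^{2/d}/h)$. By formula \ref{mecke} we need to know $I_\rho$ up to $o(h^{d/2+1})$. The relevant property of $K$ is its Mellin transform
\begin{equation}\label{mellin}
\hat\kappa(z)=\int_0^\infty\kappa(t)\,t^{z-1}dt=\frac2d\,\Gamma\Bigl(\frac{2z}d\Bigr)\prod_{j=1}^n\Bigl(1-\frac zj\Bigr),
\end{equation}
which vanishes at $z=1,\dots,n$.

\subsection{The Flat Formula}

For smooth functions the next formula is known \cite{DG,ASS}, and it determines $\alpha$ and $\beta$. We need a version that allows a polar smooth remainder.

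\begin{formula}\label{flat}
On the future cone of Minkowski space let $A=A^0+|\eta|^3B$, where $A^0$ is smooth, $B$ is polar smooth, and both have compact support. Then
\[
\lim_{\rho\to\infty}\rho^{2/d}\Bigl(\alpha A(0)+\beta\rho\int K\bigl(\rho\zeta\sigma(\eta)^{d/2}\bigr)A(\eta)\,d\eta\Bigr)=\Box A^0(0).
\]
\end{formula}

\pf By Mellin inversion the integral equals
\[
\frac1{2\pi i}\int_{\mathrm{Re}\,z=1/2}\hat\kappa(z)\,(\rho\zeta)^{-2z/d}\,Z(z)\,dz,\qquad Z(z)=\int\sigma^{-z}A\,d\eta .
\]
We move the contour to $\mathrm{Re}\,z=d/2+5/4$, which lies strictly between $n$ and $n+1$. Integration by parts continues $Z$ meromorphically with polynomial growth on vertical lines, while $\hat\kappa$ decays exponentially. So the move is allowed, and the new integral is $o(h^{d/2+1})$.

The part of $Z$ coming from $B$ is $\iint r^{d+2-2z}\sigma(\omega)^{-z}B\,d\omega\,dr$. The function $\sigma(\omega)$ vanishes simply on the boundary of the set of causal directions. So for $\mathrm{Re}\,z<(d+3)/2$ this part has only simple poles, at positive integers. Those that we cross are cancelled by the zeros of $\hat\kappa$.

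The part coming from $A^0$ is
\[
\pi^{d/2-1}2^{d-2z-1}\,\Gamma(d/2-z)\,\Gamma(1-z)\,\mathcal R_{d-2z}(A^0).
\]
Here $\mathcal R_\lambda$ is the Riesz distribution. It is entire in $\lambda$, with $\mathcal R_0=\delta$ and $\mathcal R_{-2}=-\Box\delta$ \cite[section 1.2]{BGP}. Since
\[
\Gamma(1-z)\prod_{j=1}^n(1-z/j)=\Gamma(n+1-z)/n!,
\]
the only poles crossed are simple ones at $z=d/2$ and $z=d/2+1$. They contribute
\[
c_0\,\rho^{-1}A(0)+c_1\,\rho^{-1-2/d}\,\Box A^0(0).
\]
The formula follows from $\alpha+\beta c_0=0$ and $\beta c_1=1$.
\qed

\subsection{Nearby Pairs}\label{near}

In this subsection $M$ is a lens or a simple diamond. In a simple diamond the boundaries are smooth near $M$ except at the tips $o_\pm$. They are transverse along $\cJ$, for otherwise two generators would fit together into a null geodesic from $o_-$ to $o_+$. That is impossible, since this geodesic would have no cut point while $o_+\in I^+(o_-)$.

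With $u$ as in lemma \ref{short}, replace $\xi$ by $\eta=\sqrt u\,\xi$, and write $\exp_x\xi=\phi_x(\eta)$. Then
\[
V(x,\phi_x(\eta))=\zeta\,\sigma(\eta)^{d/2}
\]
exactly. The inverse substitution is $\xi=(1-Q(\eta)/2+O(|\eta|^3))\,\eta$. Its Jacobian is $1-\frac{d+2}2Q(\eta)+O(|\eta|^3)$. Together with the expansion of the volume form in normal coordinates, this gives $dy=D(x,\eta)\,d\eta$ with
\[
D=D^0+O(|\eta|^3),\qquad D^0=1-\frac16\Ric(\eta,\eta)-\frac{d+2}2\,Q(\eta).
\]
All the remainders are $|\eta|^3$ times polar smooth functions. Taking traces,
\begin{equation}\label{boxD}
\Box_\eta D^0=-\frac R3-\frac R6=-\frac R2 .
\end{equation}

Choose finitely many smooth functions $\chi$ with sum $1$ near $M$. Take their supports so small that each carries a frame, and each either meets at most one of $\partial\cF$ and $\partial\cP$, or lies near $\cJ$, where both are smooth and transverse. Let $\psi(\eta)$ be a smooth function with small support, equal to $1$ near $0$.

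If $y\in J^+(x)$, then $x$ and $y$ both lie in $M$ exactly when $x\in\cF$ and $y\in\cP$. So the part of $I_\rho$ with weight $\sum_\chi\chi(x)\psi(\eta)$ is
\[
I^{\rm near}_\rho=\int K\bigl(\rho\zeta\sigma(\eta)^{d/2}\bigr)A(\eta)\,d\eta,
\]
where
\[
A(\eta)=\psi(\eta)\sum_\chi\int\chi(x)\,1_\cF(x)\,1_\cP(\phi_x(\eta))\,D(x,\eta)\,dx .
\]

\begin{proposition}\label{nearprop}
\[
\lim_{\rho\to\infty}-\rho^{2/d}\bigl(\alpha\,\vol(M)+\beta\rho\,I^{\rm near}_\rho\bigr)=\frac12\int_MR+\int_\cJ\coth\theta .
\]
\end{proposition}

\pf Define $A^0$ like $A$, with $\exp_x$ and $D^0$ in place of $\phi_x$ and $D$. We claim that $A^0$ is smooth and $A$ is polar smooth. There are three cases.

If the support of $\chi$ misses $\partial\cP$, the domain of integration does not depend on $\eta$. If it misses $\partial\cF$, the same is true once we take $y=\phi_x(\eta)$, or $y=\exp_x\eta$, as the variable of integration. Near $\cJ$, write $\cF=\{f\ge0\}$ and $\cP=\{f'\ge0\}$ with $df$ and $df'$ independent. Then $f(x)$ and $f'(y)$ can be taken as two of the coordinates, and again the domain is fixed. This proves the claim.

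The data defining $A$ and $A^0$ differ by $O(|\eta|^3)$, so $A-A^0$ is $|\eta|^3$ times a polar smooth function. Also $A(0)=\vol(M)$. By formula \ref{flat} the limit we want is $-\Box A^0(0)$.

For any function $F$, the value of $\Box_\eta F(\exp_x\eta)$ at $\eta=0$ is $\Box F(x)$. In each of the three cases this may be applied to $F=1_\cP$ in the sense of distributions. Since $D^0$ has no linear term, (\ref{boxD}) gives
\[
\Box A^0(0)=\int1_\cF\,\Box1_\cP-\frac12\int_MR .
\]
The vector field $1_\cF\nabla1_\cP$ has compact support, so its divergence integrates to zero. Hence
\[
\int1_\cF\,\Box1_\cP=-\int\delta(f)\,\delta(f')\,g(\nabla f,\nabla f').
\]
By the coarea formula this is
\[
-\int_\cJ\frac{g(\nabla f,\nabla f')}{\sqrt{g(\nabla f,\nabla f')^2-g(\nabla f,\nabla f)\,g(\nabla f',\nabla f')}} .
\]
The vector $\nabla f$ points to the past and $\nabla f'$ to the future, so the numerator is positive. The integrand is $\cosh\theta/\sinh\theta$ for a lens and $1$ for a diamond.
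\qed

Notice that the extrinsic curvature of the boundary has dropped out as part of a divergence.

\subsection{Distant Pairs}\label{far}

It remains to study $I^{\rm far}_\rho=I_\rho-I^{\rm near}_\rho$. This is the integral of $K(\rho V)$ against a smooth weight that vanishes near the diagonal. The following lemma describes such integrals when the hypersurfaces involved are only partly transverse.

\begin{lemma}[The Corner Lemma]\label{corner}
Let $f_1,\dots,f_k$ be smooth functions on a manifold, and let $m\geq1$. Suppose that any $m$ or fewer of them have independent differentials at their common zeros. Let $\nu$ be a smooth signed density with compact support. Let $1\le p\le k$, and let $G$ be a bounded, rapidly decaying function on $\mathbb R^p$ that is continuous off the coordinate hyperplanes. Then there are constants $a_j$ such that, as $h\to0^+$,
\[
L(h)=\int G(f_1/h,\dots,f_p/h)\prod_{j>p}H(f_j)\,d\nu=\sum_{j=1}^ma_jh^j+o(h^m).
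\]
\end{lemma}

\pf The part of $\nu$ away from the common zeros of $f_1,\dots,f_p$ contributes $O(h^\infty)$. So we may work in a small neighborhood of such a zero.

Suppose first that $p\ge m$. Use $f_1,\dots,f_m$ as coordinates, write them as $hy$, and call the remaining coordinates $z$. Then $h^{-m}L(h)$ is an integral in $(y,z)$, dominated by a rapidly decaying function of $y$.

Fix $j>m$. The $z$-gradient of $f_j(0,z)$ vanishes almost everywhere on the zero set of this function. So for almost every $z$ one of two things happens. Either $f_j(0,z)\ne0$, and $f_j(hy,z)/h$ tends to $\pm\infty$. Or $f_j(hy,z)/h$ tends to a linear function of $y$, which is nonzero because $df_j\ne0$. In both cases the limit is nonzero for almost every $y$. The integrand therefore converges almost everywhere, and $h^{-m}L(h)$ has a limit. This proves the lemma when $p\geq m$, and in particular when $m=1$.

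Now let $p<m$ and use induction on $m$. Let $q$ be the density of the pushforward of $\prod_{j>p}H(f_j)\,\nu$ under $(f_1,\dots,f_p)$. Then
\[
h^{-p}L(h)=\int G(y)\,q(hy)\,dy .
\]
Choose vector fields $Y_i$ with $Y_if_l=\delta_{il}$ for $i,l\le p$. The derivative $\partial_iq$ is the pushforward of the Lie derivative along $Y_i$ of $\prod_{j>p}H(f_j)\,\nu$.

The hypersurfaces $f_j=0$ are pairwise transverse, so the product rule applies to this Lie derivative. It gives one term of the original kind, with a new $\nu$. It also gives, for each $j>p$, a term of the same kind on the hypersurface $f_j=0$, with the factor $H(f_j)$ omitted. In every term the functions satisfy the hypothesis with $m-1$ in place of $m$. Since $p\le m-1$, all these pushforwards have bounded densities, so $q$ is Lipschitz.

By induction, applied with the functions $y_iG(y)$,
\[
\frac d{dh}\bigl(h^{-p}L(h)\bigr)=\sum_i\int y_iG(y)\,(\partial_iq)(hy)\,dy
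\]
is a polynomial in $h$ plus $o(h^{m-1-p})$. Integrating in $h$ finishes the proof.
\qed

Let $(x,y)$ be a null pair in an unfocused lens, joined by $\gamma_1,\dots,\gamma_k$. Its {\bf conormals} are the following covectors on $X\times X$: the $d\sigma_i$; the conormal of $\Sigma^-\times X$, if $x\in\Sigma^-$; and the conormal of $X\times\Sigma^+$, if $y\in\Sigma^+$.

\begin{definition}\label{genpos}
An unfocused lens is in {\bf general position} if, at every null pair, any $\lceil d/2\rceil+1$ or fewer of the conormals are linearly independent.
\end{definition}

\begin{observation}\label{three}
Any three or fewer conormals are independent. So an unfocused lens is in general position if $d\le4$, or if it is simple.
\end{observation}

\pf Use (\ref{dsigma}). Different geodesics have different null directions at $x$, and also at $y$. A plane contains at most two null lines, so up to three of the $d\sigma_i$ are independent. In a relation between two of the $d\sigma_i$ and the conormal of one boundary, the component at the other endpoint forces the coefficients of the $d\sigma_i$ to vanish. In a relation between one $d\sigma_i$ and boundary conormals, the coefficient of $d\sigma_i$ vanishes because a null covector is not parallel to a timelike one. Finally, a null pair in a simple lens has at most three conormals.
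\qed

\begin{proposition}\label{farprop}
If $M$ is an unfocused lens in general position, or a simple diamond, then $I^{\rm far}_\rho=o(h^{d/2+1})$.
\end{proposition}

\pf The causal pairs in $M\times M$ form a compact set. Near a timelike pair $V$ is bounded below, and the contribution is exponentially small. By a partition of unity we may therefore assume that the weight is supported in a small neighborhood of one null pair, where lemma \ref{thin} applies.

\medskip\noindent{\it Lenses.} First replace $V$ by $V'=\sum_i(w_i)_+^{d/2}$. Put $s=\max_i\sigma_i$. Both $V$ and $V'$ are at least $cs^{d/2}$, so the integrand changes by
\[
O\bigl(\rho\,s^d\exp(-c'\rho s^{d/2})\bigr).
\]
It changes only where two of the $\sigma_i$ are positive. The part of that set where $s\le s_0$ has measure $O(s_0^2)$, by observation \ref{three}. So the total error is $O(h^{d/2+2})$.

Let $L(h)$ be the weighted integral of $e^{-\rho V'}$. Split the domain according to which of the $w_i$ are positive. Each piece has the form in lemma \ref{corner}, with $m=\lceil d/2\rceil+1$. The positive $w_i$ are the arguments of
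\[
G(y)=\exp\Bigl(-\sum_i y_i^{d/2}\Bigr)\prod_i H(y_i).
\]
The remaining functions are the other $-w_i$ and defining functions of $\cF$ at $x$ and of $\cP$ at $y$. General position gives the hypothesis of the lemma on a small enough neighborhood. Hence
\[
L(h)=\sum_{j=1}^ma_jh^j+o(h^m).
\]

The lemma applies equally to each $(h\partial_h)^lL$, since this only multiplies the exponential in $G$ by a polynomial in $\sum y_i^{d/2}$. When a function and its image under $h\partial_h$ both have such expansions, integration shows that the second is the termwise derivative of the first.

Since $\frac d2\rho\partial_\rho=-h\partial_h$, the weighted integral of $K(\rho V')$ is
\[
\prod_{j=1}^n\Bigl(1-\frac1j\,h\partial_h\Bigr)L(h).
\]
This operator annihilates $h,\dots,h^n$. If $d$ is even then $m=n=d/2+1$, and what remains is $o(h^{d/2+1})$. If $d$ is odd then $m=n+1$, and what remains is $O(h^{d/2+3/2})$.

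\medskip\noindent{\it Diamonds.} Here there is a single geodesic $\gamma$, and $V=w^{d/2}$. Call $y$ good if it is interior to $\cP$, or if $y\ne o_+$ and $\gamma$ is transverse to $\partial\cP$ at $y$. Define goodness of $x$ in the same way.

At least one end is good. Otherwise $\gamma$ would extend to a null geodesic from $o_-$ to $o_+$, which we have seen is impossible. Say $y$ is good. Then $x$, $w$ and, if needed, a defining function of $\cP$ at $y$ form part of a coordinate system on $X\times X$. So the pushforward under $w$ of the weight, including the factors $1_\cF(x)1_\cP(y)$, has a smooth density on $[0,\infty)$. Expand this density at $w=0$ and use $\hat\kappa(1)=\dots=\hat\kappa(n)=0$. The integral is $O(h^{n+1})$, which is $o(h^{d/2+1})$.
\qed

\noindent{\bf Proof of theorem \ref{main}:} Formula \ref{mecke} and propositions \ref{nearprop} and \ref{farprop} give (\ref{BD}) for simple diamonds and for all unfocused lenses in general position. By observation \ref{three} this covers the cases listed. In dimension two null geodesics have no conjugate points, so every lens is unfocused.
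\qed

\section{Projective Spaces and Caustics}

\subsection{The Projective Case}\label{proj}

In $\mathbb R\times\mathbb{RP}^{d-1}$ the light cone of a point meets itself after time $\pi/2$, while conjugate points appear only after time $\pi$. The region in theorem \ref{counter} is chosen so that this crossing just touches the future boundary. We compare it with a slab of the same volume.

\medskip\noindent{\bf Proof of theorem \ref{counter}:} Put $\varphi([y])=\epsilon y_1^2$. Since $|\nabla\varphi|<1$ and $\pi/2+\epsilon<\pi$, the region $M$ is an unfocused lens with empty joint. Let $\bar\varphi>0$ be the mean of $\varphi$, and let
\[
\bar M=\{0\le t\le\pi/2+\bar\varphi\}.
\]
The two regions have the same volume and the same constant scalar curvature.

A null pair is joined by two geodesics only when its time difference is $\pi/2$, and it is never joined by more. In $\bar M$ such a pair cannot have both ends on the boundary. So every null pair in $\bar M$ has at most three conormals, and $\bar M$ is in general position. Therefore
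\begin{equation}\label{slab}
\lim_{\rho\to\infty}\E_\rho(S)(\bar M)=\frac12\int_{\bar M}R=\frac12\int_MR .
\end{equation}

The volume $V$ of an interval depends only on the time difference $\pi/2+s$ and the spatial distance $\pi/2-e$ of its endpoints, where $e\geq0$. Given $s$ and the spatial position $[y]$ of the later point, the earlier point can have any time in an interval of length $(\varphi([y])-s)_+$. Hence
\[
I_\rho(M)-I_\rho(\bar M)=\vol(S^{d-2})\iint K(\rho V(s,e))\,\ell(s)\,\cos^{d-2}e\;de\,ds,
\]
where
\[
\ell(s)=\int_{\mathbb{RP}^{d-1}}\bigl[(\varphi-s)_+-(\bar\varphi-s)_+\bigr].
\]
Since $\varphi\ge0$, we have $\ell(s)=0$ for $s\le0$. For $0<s<\bar\varphi$ we have $\ell(s)=\int(s-\varphi)_+$. As $\varphi$ vanishes quadratically along the hypersurface $y_1=0$, this gives
\[
\ell(s)\sim c\,s^{3/2}\quad\text{as } s\to0^+,\qquad c>0 .
\]
So the double integral runs over $s,e\geq0$, and $\ell$ vanishes for $s\geq\epsilon$.

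Near $s=e=0$ the two branches of $\sigma$ are
\[
(\pi/2+s)^2-(\pi/2\mp e)^2=(s\pm e)(\pi+s\mp e).
\]
By lemma \ref{thin} there are constants $b_\pm>0$ such that
\[
V(s,e)^{2/d}=(1+o(1))\,\Lambda(s,e),\qquad
\Lambda(s,e)=\bigl(b_+(s+e)^{d/2}+b_-(s-e)_+^{d/2}\bigr)^{2/d}.
\]
The function $\Lambda$ is homogeneous of degree one, and positive on the closed quadrant away from the origin. Away from the origin $V$ is bounded below. Rescale $s$ and $e$ by $h$ and apply dominated convergence:
\[
\lim_{h\to0}h^{-7/2}\bigl(I_\rho(M)-I_\rho(\bar M)\bigr)
=c\,\vol(S^{d-2})\int_0^\infty\!\!\int_0^\infty\kappa(\Lambda(s,e))\,s^{3/2}\,de\,ds .
\]
In polar coordinates the right side is a positive constant times $\hat\kappa(7/2)$. Since $n\ge3$, exactly three of the factors $1-z/j$ in (\ref{mellin}) are negative at $z=7/2$, and none is zero. So $\hat\kappa(7/2)<0$.

By formula \ref{mecke} and $\beta>0$, the mean actions of $M$ and $\bar M$ differ by
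\[
(C+o(1))\,\rho^{1+2/d}\,h^{7/2}=(C+o(1))\,\rho^{1-5/d},\qquad C>0 .
\]
Together with (\ref{slab}) this proves the theorem.
\qed

\subsection{Conjugate Points}\label{caustics}

The remarks in this subsection are heuristic and are not used above.

Lemma \ref{thin} fails at a conjugate point, because the Hessian of $\Phi$ degenerates. At a generic endpoint of the null cut locus one expects $V$ to behave like
\[
\int(a+bu+cu^2-u^4)_+^{(d-1)/2}\,du,
\]
where $a$, $b$ and $c$ are coordinates on the space of pairs. Scaling then suggests a term of order $\rho^{-9/(2d-1)}$ in $I_\rho$.

Such a term would be harmless for $d=3$. For $d=4$ it would add a multiple of $\rho^{3/14}$ to the mean action. Its coefficient is a regularized integral, which we have not shown to be nonzero. If it is nonzero, one should expect (\ref{BD}) to fail in four dimensions whenever light focuses generically inside $M$, so that the hypothesis in the second part of theorem \ref{main} could not be removed.

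\begin{thebibliography}{99}
\bibitem{ASS} S. Aslanbeigi, M. Saravani and R. D. Sorkin, Generalized causal set d'Alembertians, {\it J. High Energy Phys.} 06 (2014), 024.
\bibitem{BGP} C. B\"ar, N. Ginoux and F. Pf\"affle, {\it Wave Equations on Lorentzian Manifolds and Quantization}, European Mathematical Society, 2007.
\bibitem{BEE} J. K. Beem, P. E. Ehrlich and K. L. Easley, {\it Global Lorentzian Geometry}, second edition, Marcel Dekker, 1996.
\bibitem{BBD} A. Belenchia, D. M. T. Benincasa and F. Dowker, The continuum limit of a 4-dimensional causal set scalar d'Alembertian, {\it Class. Quantum Grav.} 33 (2016).
\bibitem{BD} D. M. T. Benincasa and F. Dowker, The scalar curvature of a causal set, {\it Phys. Rev. Lett.} 104 (2010), 181301.
\bibitem{BDS} D. M. T. Benincasa, F. Dowker and B. Schmitzer, The random discrete action for two-dimensional spacetime, {\it Class. Quantum Grav.} 28 (2011).
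\bibitem{BDJS} M. Buck, F. Dowker, I. Jubb and S. Surya, Boundary terms for causal sets, {\it Class. Quantum Grav.} 32 (2015).
\bib{}{}
\bibitem{Do} F. Dowker, Boundary contributions in the causal set action, {\it Class. Quantum Grav.} 38 (2021).
\bibitem{DG} F. Dowker and L. Glaser, Causal set d'Alembertians for various dimensions, {\it Class. Quantum Grav.} 30 (2013).
\bibitem{DLL} F. Dowker, R. Liu and D. Lloyd-Jones, Timelike boundary and corner terms in the causal set action, 2025.
\bibitem{GS} G. W. Gibbons and S. N.Solodukhin, The geometry of small causal diamonds, {\it Phys. Lett. B} 649 (2007), 317--324.
\bibitem{Gl} L. Glaser, A closed form expression for the causal set d'Alembertian, {\it Class. Quantum Grav.} 31 (2014).
\bibitem{LP} G. Last and M. Penrose, {\it Lectures on the Poisson Process}, Cambridge University Press, 2017.
\bibitem{Le} G. Leibon, {\it Random Delaunay Triangulations, the Thurston--Andreev Theorem, and Metric Uniformization}, Ph.D. thesis, University of California, San Diego, 1999; arXiv:math/0011016.
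\bibitem{MW} L. Machet and J. Wang, On the continuum limit of Benincasa--Dowker--Glaser causal set action, {\it Class. Quantum Grav.} 38 (2021).
\bibitem{My} J. Myrheim, Statistical geometry, CERN preprint TH-2538, 1978.
\bibitem{ON} B. O'Neill, {\it Semi-Riemannian Geometry}, Academic Press, 1983.
\bibitem{So} R. D. Sorkin, Does locality fail at intermediate length-scales?, in {\it Approaches to Quantum Gravity}, Cambridge University Press, 2009.
\end{thebibliography}

\end{document}
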